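\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pal}{\operatorname{Pal}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title[Sublogarithmic $(\Delta+1)$-coloring: a short proof]{Sublogarithmic Distributed $(\Delta+1)$-Coloring:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\noindent
Harris, Schneider and Su proved that an $n$-vertex graph of maximum degree $\Delta$ can be $(\Delta+1)$-list-colored in $O(\sqrt{\log\Delta})+2^{O(\sqrt{\log\log n})}$ rounds of the LOCAL model, with high probability. We give a short proof of this theorem. It colors sparse and dense vertices in one loop, and it needs no estimate of local sparsity, cluster size or anti-degree. Its only concentration inequality is the Chernoff bound. Its only black box is the low-degree algorithm of Barenboim, Elkin, Pettie and Schneider, which the original proof also uses. With a different schedule, the same lemmas reduce the maximum degree to $O(\log n)$ in $O(\log\log\Delta)$ rounds.

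\medskip
\noindent Key words: distributed algorithms, list-coloring, simplified proofs

\section{Introduction}
Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$. In \emph{$(\Delta+1)$-list-coloring}, every vertex comes with a palette of at least $\Delta+1$ colors and must take one of them, so that adjacent vertices take different colors. Ordinary $(\Delta+1)$-coloring is the case where all palettes are $\{1,\dots,\Delta+1\}$.

We work in the $\mathsf{LOCAL}$ model. The vertices are processors with distinct $O(\log n)$-bit IDs and private randomness, and they know $n$ and $\Delta$. Adjacent vertices exchange messages of any length in synchronous rounds, and only the rounds are counted. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-n^{-c}$, where the constant $c$ may be prescribed at will.

\subsection{Previous results on distributed graph coloring}
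Randomized $O(\log n)$-round algorithms go back to Luby~\cite{Luby} and to Alon, Babai and Itai~\cite{ABI}. Schneider and Wattenhofer~\cite{SW} obtained $O(\log\Delta+\sqrt{\log n})$ rounds. Barenboim, Elkin, Pettie and Schneider then proved the following.

\begin{theorem}[{\cite[Theorem 5.1]{BEPS}; see also \cite[Section 2.3]{CLP}}]\label{thm:beps}
Suppose that a graph has at most $n$ vertices and maximum degree at most $D$, and that each vertex has more colors in its palette than it has neighbors. Then the graph can be list-colored w.h.p.\ in $O(\log D)+2^{O(\sqrt{\log\log n})}$ rounds.
\end{theorem}

For large degrees this bound is still logarithmic in $n$. The first sublogarithmic bound for all graphs is due to Harris, Schneider and Su. By the lower bound of~\cite{KMW}, it separates coloring from maximal independent set and maximal matching.

\begin{theorem}[\cite{HSS}]\label{thm:main}
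The $(\Delta+1)$-list-coloring problem can be solved w.h.p.\ in $O(\sqrt{\log\Delta})+2^{O(\sqrt{\log\log n})}$ rounds.
\end{theorem}

Chang, Li and Pettie~\cite{CLP} removed the first term by a considerably longer argument. Their proof was simplified by Halld\'orsson, Kuhn, Maus and Tonoyan~\cite{HKMT}, and again by Halld\'orsson, Nolin and Tonoyan~\cite{HNT}, whose work was published as part of~\cite{HKNT}. These two are the simplest earlier proofs of Theorem~\ref{thm:main} known to us.

\subsection{Our contributions}
We derive Theorem~\ref{thm:main} from Theorem~\ref{thm:beps} and the Chernoff bound. The strategy is the one that \cite{HKMT} applies to dense vertices, but we carry it out without three components common to the earlier proofs (Table~\ref{tab}).

\begin{enumerate}
\item \textbf{No counting of non-edges.} The \emph{surplus} of a vertex is its number of available colors minus its number of uncolored neighbors. Earlier proofs create surplus by counting non-adjacent pairs of neighbors that get the same color. They then need a concentration argument for that count, by bounded differences in~\cite{HSS} and by Talagrand's inequality in later treatments such as~\cite{AA}. We instead apply one elementary lemma twice. To our knowledge this argument is new.

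\item \textbf{No structure theory of almost-cliques.} All we use about the inside of a cluster is that its diameter is bounded. Its size and its missing edges play no role.

\item \textbf{No separate algorithm for sparse vertices.} Every vertex belongs to a cluster, possibly of size one, and the same loop and analysis serve all clusters. In particular we do not need the algorithm of Elkin, Pettie and Su~\cite{EPS}, which is a second black box in~\cite{HSS}.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}\hline
Ingredient & \cite{HSS} & \cite{HKMT} & \cite{HNT,HKNT} & This paper\\ \hline
Surplus from counting non-edges & yes & yes & yes & no\\ \hline
Bounds on cluster size and anti-degree & yes & yes & yes & no\\ \hline
Sparse vertices colored separately & yes & yes & yes & no\\ \hline
Trying many colors at once & via \cite{EPS} & no & yes & no\\ \hline
Outliers and specially chosen leaders & no & no & yes & no\\ \hline
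Vertices held back & in each step & in layers & a transversal & one random set\\ \hline
\end{tabular}
\medskip
\caption{Ingredients of the proofs of Theorem~\ref{thm:main}}\label{tab}
\end{table}

\subsection{Technical summary}
Call two adjacent vertices \emph{strangers} unless they have nearly $\Delta$ common neighbors. We partition $G$ into clusters of diameter at most $4$, so that a vertex has at most eight times as many neighbors outside its cluster as it has strangers.

Two random coloring steps give each vertex $v$ a surplus proportional to its number of strangers. The first step pulls the palettes of strangers apart: unless $v$ already has a large surplus, each of its strangers is left with $\Omega(\Delta)$ colors that are unavailable to $v$. In the second step a constant fraction of the strangers take such a color, and each of them raises the surplus of $v$ by one.

Next we reserve a small random set of vertices for the end, and color the others greedily and randomly inside each cluster. A vertex can fail only because of a neighbor in another cluster. Its failure probability is at most the number of these neighbors divided by its surplus, and it is bounded away from $1$ from the start. After $O(T)$ repetitions this ratio is at most $2^{-T}$. A vertex then survives $T$ further repetitions with probability at most $2^{-T^2}$, which is $1/\Delta$ for $T=\sqrt{\log_2\Delta}$.

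\subsection{Overview}
Section~\ref{sec:related} credits the ideas that we borrow. Section~\ref{sec:decomp} defines the clusters, and Section~\ref{sec:alg} states the algorithm. Sections~\ref{sec:initial} and~\ref{sec:clusters} analyze its two kinds of coloring steps, and Section~\ref{sec:finish} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:faster}, which that proof does not need, gives a faster schedule.

\section{Related work}\label{sec:related}
The division of a graph into sparse and dense parts goes back to Reed~\cite{Reed}, who also used a random partial coloring to create surplus. Elkin, Pettie and Su~\cite{EPS} brought the latter idea to distributed computing. From~\cite{HSS} we take the notion of friends, the leader that colors its cluster sequentially at random, and the observation that a neighbor colored from outside a vertex's palette creates surplus.

The closest earlier work is~\cite{HKMT}. It shows, by way of local sparsity, that dense vertices obtain surplus proportional to their external degree. It also puts vertices aside to get a uniform lower bound on the surplus, and it reduces the external degree first and the full degree afterwards. We follow this plan. Our contributions are the direct proof of the surplus bound and the observation that, in $\mathsf{LOCAL}$, this bound and a bounded diameter suffice to handle all vertices together.

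Our clustering rule is that of Cohen-Addad et al.~\cite{CLMNPT} for correlation clustering, with thresholds measured against $\Delta$. The diameter bound is also theirs, and we include its short proof. Random ranks are used to guarantee available colors in Assadi and Yazdanyar's simplified palette sparsification~\cite{AY}.

The papers \cite{HKMT,HNT,HKNT} prove more than Theorem~\ref{thm:main}, and some of their machinery serves those further goals. Between them they obtain short messages, $O(\log^* n)$ rounds for large degrees, and palettes of size $\deg(v)+1$. We do not recover these results. Finally, Ghaffari et al.~\cite{GHMN} recently repaired gaps in several graph shattering arguments, including that of~\cite{CLP}. We use no shattering outside Theorem~\ref{thm:beps}.

\section{Network decomposition}\label{sec:decomp}
Throughout, $N(v)$ is the set of all neighbors of $v$ in $G$, whether colored or not.

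\begin{definition}[Friends and strangers]
Adjacent vertices $u,v$ are \emph{friends} if $|N(u)\cap N(v)|\ge\frac78\Delta$, and \emph{strangers} otherwise. Let $\Str(v)\subseteq N(v)$ be the set of strangers of $v$. We call $v$ \emph{sociable} if $|\Str(v)|\le\Delta/8$.
\end{definition}

\begin{definition}[Clusters]
Let $H$ be the graph on $V$ that joins two friends whenever at least one of them is sociable. The \emph{clusters} are the connected components of $H$. Let $\Ext(v)$ be the set of vertices of $N(v)$ outside the cluster of $v$.
\end{definition}

\begin{lemma}\label{lem:clusters}
Every cluster has diameter at most $4$ in $H$, and $|\Ext(v)|\le 8|\Str(v)|$ for every $v$.
\end{lemma}
\begin{proof}
Suppose that $x_0,\dots,x_5$ is a shortest path in $H$. Every edge of $H$ has a sociable end, so there are sociable vertices $x_i,x_j$ with $i\in\{0,1\}$ and $j\in\{i+3,i+4\}$. We have $|N(x_i)\cap N(x_{i+1})|\ge\frac78\Delta$, and $|N(x_k)\setminus N(x_{k+1})|\le\Delta/8$ for each $k$. Hence $x_i$ and $x_j$ have at least $\Delta/2$ common neighbors. At most $\Delta/4$ of these are strangers of $x_i$ or of $x_j$, so one is a friend of both. This gives a shorter path in $H$, a contradiction.

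If $v$ is sociable, then $\Ext(v)\subseteq\Str(v)$. If it is not, then $|\Ext(v)|\le\Delta<8|\Str(v)|$.
\end{proof}

Thus every vertex can learn its cluster in $O(1)$ rounds. The member with the smallest ID is the \emph{leader}. Clusters never change, and colored vertices continue to pass messages and act as leaders.

\section{Full algorithm outline}\label{sec:alg}

\subsection{Palettes and surplus}
Trim each input palette to a set $\pal_0(v)$ of exactly $\Delta+1$ colors. At any moment, $\pal(v)$ consists of the colors of $\pal_0(v)$ that no neighbor of $v$ has taken; we use this notation even if $v$ is colored. For a set $A$ of uncolored vertices, the \emph{surplus} of $v$ against $A$ is
\[
S_A(v)=|\pal(v)|-|N(v)\cap A|.
\]
We write $S(v)$ when $A$ contains all uncolored vertices. A vertex leaves $A$ when it is colored, and it costs each neighbor at most one color. So coloring vertices of $A$ never decreases $S_A(v)$, and each neighbor that takes a color outside $\pal(v)$ increases it by one. In particular,
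\begin{equation}\label{eq:trivial}
S_A(v)\ge S(v)\ge\Delta+1-|N(v)|\ge1
\end{equation}
at all times. The uncolored vertices therefore always satisfy the palette condition of Theorem~\ref{thm:beps}.

\subsection{The algorithm}
There is a single coloring subroutine.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE Each leader goes through the vertices of $A$ in its cluster by increasing ID. For each such $v$ it draws a uniformly random color from $\pal(v)$, excluding the colors already drawn in this trial for neighbors of $v$ in the same cluster.
\STATE Each $v\in A$ takes its color permanently, unless the same color was drawn for a neighbor whose leader has a smaller ID than the leader of $v$.
\end{algorithmic}
\caption{A cluster trial on a set $A$ of uncolored vertices}
\end{algorithm}

By \eqref{eq:trivial} there is always a color to draw. The trial keeps the coloring proper, and it takes $O(1)$ rounds by Lemma~\ref{lem:clusters}. A \emph{simple trial} is the same procedure with every vertex treated as its own cluster. In it the vertices of $A$ draw independently from their palettes, and each yields only to neighbors of smaller ID.

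Let $\lambda=K\ln n$ for a large constant $K$, and set
\[
\alpha=\tfrac1{25},\qquad \beta=10^{-6},\qquad \Lambda=10^{14},\qquad
T=\bigl\lceil\sqrt{\log_2\Delta}\,\bigr\rceil .
\]
We have not tried to optimize the constants. Let $t=O(T)$ be the least integer with $4\Lambda\bigl(\frac{\Lambda}{1+\Lambda}\bigr)^t\le2^{-T}$.

If $\Delta<10^6\cdot2^T\lambda$, then $\log\Delta=O(T+\log\log n)$, and Theorem~\ref{thm:beps} already gives Theorem~\ref{thm:main}. Otherwise we run Algorithm~\ref{alg:main}. Before Section~\ref{sec:finish} we use only the weaker assumption $\lambda\le\beta\Delta$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE Compute the clusters. Each vertex picks an independent uniform \emph{rank} in $[0,1]$. Write $R_p$ for the set of vertices with rank in $[0,p]$.
\STATE Run a simple trial on the vertices with rank in $(1-\alpha,1]$.
\STATE Run a simple trial on the vertices with rank in $(\frac12,\frac12+\beta]$.
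\STATE Let $p=2^{T+3}\lambda/\Delta$. Run $t+T$ cluster trials on the uncolored vertices outside $R_p$.
\STATE Color all remaining vertices by Theorem~\ref{thm:beps}.
\end{algorithmic}
\caption{The coloring algorithm}\label{alg:main}
\end{algorithm}

\subsection{Concentration}
A binomial variable $\xi$ with mean $\mu$ satisfies
\begin{equation}\label{eq:chernoff}
\mu/2-\lambda\;\le\;\xi\;\le\;2\mu+\lambda
\end{equation}
except with probability at most $2n^{-K/6}$. This follows from the Chernoff bounds $P(\xi\le\mu/2)\le e^{-\mu/8}$, needed only for $\mu>2\lambda$, and $P(\xi\ge s)\le e^{-s/6}$ for $s\ge2\mu$. We also use the standard comparison for $m$ events that are decided one at a time. If each has conditional probability at most $q$ given the past, then the number that occur is stochastically at most $\Bin(m,q)$. The same holds with ``at least'' in both places. We apply \eqref{eq:chernoff} only $O(n^3)$ times, so for large $K$ all applications succeed together w.h.p.

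Call the sets $N(v)$, $N(v)\setminus N(u)$, $\Str(v)$, $\Ext(v)$ and $\emptyset$ \emph{basic}. They depend only on $G$ and have at most $\Delta$ elements. For a basic set $X$ and an interval of length $\gamma$ used by the algorithm, the number of vertices of $X$ with rank in that interval is $\Bin(|X|,\gamma)$. \emph{From now on we fix ranks for which all these numbers satisfy \eqref{eq:chernoff}.} The remaining randomness lies in the colors drawn.

\section{The initial coloring steps}\label{sec:initial}
The following lemma says that in a simple trial many vertices take colors from any large target sets that we name in advance.

\begin{lemma}\label{lem:hit}
Consider one of the two simple trials, and let $\gamma\in\{\alpha,\beta\}$ be the length of its interval. Let $W$ and $Z$ be disjoint basic sets. Before the trial, choose for each $w\in W$ a target set $Y(w)\subseteq\pal(w)$ of at least $11\gamma\Delta$ colors. Then w.h.p.\ at least $\gamma^2|W|/4-2\lambda$ vertices of $W$ take distinct colors that lie in their own target sets and are drawn by no vertex of $Z$.
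\end{lemma}
\begin{proof}
Let $A$ be the set of participants. By our choice of ranks, $|W\cap A|\ge\gamma|W|/2-\lambda$, and every basic set has at most $2\gamma\Delta+\lambda\le3\gamma\Delta$ vertices in $A$.

The draws are independent, so we may reveal those outside $W$ first, and then those in $W$ by increasing ID. Say that $w\in W\cap A$ \emph{hits} if it draws a color of $Y(w)$ that differs from all draws revealed before it in $W\cup Z\cup N(w)$. There are at least $11\gamma\Delta-9\gamma\Delta\ge\gamma(\Delta+1)$ such colors, so $w$ hits with conditional probability at least $\gamma$. By \eqref{eq:chernoff}, the number of hits is w.h.p.\ at least $\gamma|W\cap A|/2-\lambda\ge\gamma^2|W|/4-2\lambda$.

The vertices that hit draw distinct colors. Each is revealed after all of $Z$ and after all its neighbors of smaller ID. So its color is not drawn in $Z$, and it takes that color permanently.
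\end{proof}

\begin{lemma}\label{lem:surplus}
After the two simple trials, w.h.p.\ every vertex $v$ has $S(v)\ge\beta^2|\Str(v)|/4-2\lambda$.
\end{lemma}
\begin{proof}
We claim that after the first trial, w.h.p.\ every $u\in\Str(v)$ satisfies
\begin{equation}\label{eq:apart}
S(v)+|\pal(u)\setminus\pal(v)|\ge22\beta\Delta .
\end{equation}
If $|N(v)|\le\frac{15}{16}\Delta$, this follows from \eqref{eq:trivial}. Let $B=\pal_0(v)\setminus\pal_0(u)$. If $|B|\ge\Delta/2$, then \eqref{eq:apart} holds because $|\pal_0(u)\setminus\pal_0(v)|=|B|$ and $u$ loses at most $3\alpha\Delta$ colors in the trial.

In the remaining case, apply Lemma~\ref{lem:hit} to the first trial with
\[
W=N(v)\setminus N(u),\qquad Z=N(u),\qquad Y(w)=\pal_0(w)\setminus B .
\]
Here $|Y(w)|\ge\Delta/2\ge11\alpha\Delta$, and $|W|\ge\frac{15}{16}\Delta-\frac78\Delta=\Delta/16$ since $u$ is a stranger of $v$. We obtain at least $\alpha^2\Delta/64-2\lambda=25\beta\Delta-2\lambda\ge22\beta\Delta$ colors outside $B$, each taken by a neighbor of $v$ and by no neighbor of $u$. Such a color raises $S(v)$ by one if it is outside $\pal_0(v)$. Otherwise it lies in $\pal_0(v)\setminus B\subseteq\pal_0(u)$, and so it now belongs to $\pal(u)\setminus\pal(v)$. This proves \eqref{eq:apart}.

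Now fix the outcome of the first trial. If $S(v)\ge11\beta\Delta$, the lemma already holds for $v$. If not, \eqref{eq:apart} lets us apply Lemma~\ref{lem:hit} to the second trial with
\[
W=\Str(v),\qquad Z=\emptyset,\qquad Y(u)=\pal(u)\setminus\pal(v).
\]
W.h.p.\ at least $\beta^2|\Str(v)|/4-2\lambda$ neighbors of $v$ take colors outside $\pal(v)$, and each raises $S(v)$ by one.
\end{proof}

We assume from now on that the conclusion of Lemma~\ref{lem:surplus} holds. Reserving the set $R_p$ removes its additive loss.

\begin{corollary}\label{cor:reserve}
Let $4\lambda/\Delta\le p\le1/2$. Consider any moment after the simple trials at which all of $R_p$ is uncolored, and let $A$ be the set of uncolored vertices outside $R_p$. Then every $v$ satisfies
\[
S_A(v)\ge p\Delta/4\qquad\text{and}\qquad|\Ext(v)|\le\Lambda\,S_A(v).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:trivial} and our choice of ranks,
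\[
S_A(v)=S(v)+|N(v)\cap R_p|\ge\bigl(\Delta-|N(v)|\bigr)+\tfrac p2|N(v)|-\lambda\ge\tfrac p2\Delta-\lambda\ge\tfrac p4\Delta\ge\lambda .
\]
Lemmas~\ref{lem:clusters} and~\ref{lem:surplus} now give $|\Ext(v)|\le32\beta^{-2}(S(v)+2\lambda)\le96\beta^{-2}S_A(v)\le\Lambda\,S_A(v)$.
\end{proof}

\section{Coloring the clusters}\label{sec:clusters}
The progress of cluster trials depends on one number, the ratio of external degree to surplus.

\begin{lemma}\label{lem:trial}
Let $A$ be a set of uncolored vertices with $|\Ext(v)\cap A|\le\rho\,S_A(v)$ for all $v\in A$. Let $X$ be a set with at most $m$ vertices in $A$. After $k$ cluster trials on $A$, w.h.p.
\[
|X\cap A|\le2\Bigl(\frac{\rho}{1+\rho}\Bigr)^k m+\lambda .
\]
\end{lemma}
\begin{proof}
Put $q=\rho/(1+\rho)$. The hypothesis holds before each trial, because $A$ only shrinks and $S_A(v)$ never decreases. In one trial, reveal the draws cluster by cluster in increasing order of the leaders' IDs, and within a cluster in the order they are made. Whether $v$ stays uncolored is then decided when its own draw is revealed.

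Let $d=|\Ext(v)\cap A|$ at the start of the trial. The color of $v$ is uniform in a set of size at least
\[
|\pal(v)|-\bigl(|N(v)\cap A|-d\bigr)=S_A(v)+d ,
\]
and at most $d$ colors make $v$ yield. So, whatever was revealed earlier, $v$ stays uncolored with probability at most $d/(S_A(v)+d)\le q$.

Hence a trial that starts with $|X\cap A|=j$ ends with $|X\cap A|$ stochastically at most $\Bin(j,q)$. By induction, after $k$ trials $|X\cap A|$ is stochastically at most $\Bin(m,q^k)$. Now apply \eqref{eq:chernoff}.
\end{proof}

\section{Bounding the residual degree}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\Delta\ge10^6\cdot2^T\lambda$ and $p=2^{T+3}\lambda/\Delta$. Thus $4\lambda/\Delta\le p\le1/2$, and the simple trials leave $R_p$ uncolored. Let $A$ be the set of uncolored vertices outside $R_p$, and let $s(v)$ be the value of $S_A(v)$ when line~4 begins. Corollary~\ref{cor:reserve} gives
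\[
s(v)\ge2^{T+1}\lambda\qquad\text{and}\qquad|\Ext(v)|\le\Lambda s(v).
\]

Apply Lemma~\ref{lem:trial} to the first $t$ cluster trials, with $\rho=\Lambda$ and $X=\Ext(v)$. After them, w.h.p.\ every $v$ has
\[
|\Ext(v)\cap A|\le2\Bigl(\frac{\Lambda}{1+\Lambda}\Bigr)^t\Lambda s(v)+\lambda\le2^{-T-1}s(v)+2^{-T-1}s(v)\le2^{-T}S_A(v).
\]
So we may apply Lemma~\ref{lem:trial} to the last $T$ trials, with $\rho=2^{-T}$ and $X=N(v)$. After them, w.h.p.\ every $v$ has
\[
|N(v)\cap A|\le2\cdot2^{-T^2}\Delta+\lambda\le2+\lambda .
\]
All other uncolored neighbors of $v$ lie in $R_p$, and there are at most $2p\Delta+\lambda$ of them. The uncolored vertices therefore induce a graph of maximum degree $O(2^T\log n)$. Theorem~\ref{thm:beps} colors it w.h.p.\ in $O(T)+2^{O(\sqrt{\log\log n})}$ rounds. Lines 1--4 take $O(T)$ rounds, and $T=O(\sqrt{\log\Delta})$.
\end{proof}

\section{A faster schedule}\label{sec:faster}
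Releasing the reserved vertices gradually, in the spirit of the layers of~\cite{HKMT}, removes the term $\sqrt{\log\Delta}$. No further lemma is needed.

\begin{theorem}\label{thm:faster}
In $O(\log\log\Delta)$ rounds one can partially solve a $(\Delta+1)$-list-coloring instance so that w.h.p.\ the uncolored vertices induce a graph of maximum degree $O(\log n)$.
\end{theorem}
\begin{proof}
We may assume $\lambda\le\beta\Delta$, since otherwise there is nothing to do. Put $\theta=4\lambda/\Delta$ and define
\[
p_0=\tfrac12,\qquad\delta_i=\sqrt{\max(p_i,\theta/p_i)},\qquad p_{i+1}=\delta_ip_i .
\]
By induction, $\delta_i\le1$ and $\theta\le p_{i+1}\le p_i$. While $p_i\ge\sqrt\theta$, each step multiplies $\log(1/p_i)$ by $3/2$. After that, each step halves $\log(p_i/\theta)$. So $p_r\le2\theta$ for some $r=O(\log\log\Delta)$.

Run lines 1--3 of Algorithm~\ref{alg:main}. Then, in phase $i=0,\dots,r-1$, run $k$ cluster trials on the set $A$ of uncolored vertices outside $R_{p_{i+1}}$, where $k$ is a constant chosen below. We claim that after $i$ phases, w.h.p.\ every basic set $X$ has at most $3(p_i|X|+\lambda)$ uncolored vertices. This is trivial for $i=0$. If it holds for $i$, then at the start of phase $i$ Corollary~\ref{cor:reserve} gives
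\[
\frac{|\Ext(v)\cap A|}{S_A(v)}\le3\Lambda p_i+\frac{3\theta}{p_{i+1}}\le6\Lambda\delta_i=:\rho .
\]
For a suitable absolute constant $k$ we have $\bigl(\frac{\rho}{1+\rho}\bigr)^k\le6\Lambda\delta_i\bigl(\frac{6\Lambda}{1+6\Lambda}\bigr)^{k-1}\le\delta_i/6$. By Lemma~\ref{lem:trial}, the phase w.h.p.\ leaves at most $p_{i+1}|X|+2\lambda$ vertices of $X$ in $A$. At most $2p_{i+1}|X|+\lambda$ others lie in $R_{p_{i+1}}$, and the claim follows for $i+1$.

Taking $i=r$ and $X=N(v)$, every vertex has at most $27\lambda$ uncolored neighbors.
\end{proof}

Together with Theorem~\ref{thm:beps}, this recovers the $2^{O(\sqrt{\log\log n})}$ bound of~\cite{CLP}. The bound becomes $\poly(\log\log n)$ if the algorithm of~\cite{BEPS} is run with the network decomposition of Rozho\v{n} and Ghaffari~\cite{RG}.

\section{Conclusions}
Theorem~\ref{thm:main} rests on a diameter bound and two short probabilistic facts, Lemmas~\ref{lem:hit} and~\ref{lem:trial}, each applied twice. The argument uses long messages, since a leader learns the edges and palettes of its cluster. It also uses the common size $\Delta+1$ of the palettes. We leave open whether $(\deg+1)$-list-coloring~\cite{HKNT} has a proof of similar length.

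\end{document}
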